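\documentclass[oneside, reqno]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tCont}{\widetilde{\Cont}_0}

\title[Contact loops of Hofer norm zero]{Exotic spheres and contact loops of Hofer norm zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


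\begin{document}

\begin{abstract}
The Hofer length of contact isotopies defines a pseudo-norm on the universal cover of the contactomorphism group of a closed contact manifold. Shelukhin proved that it induces a genuine norm on the group itself. In this paper, we show that on the universal cover it can be degenerate.

Our examples are the cosphere bundles of tori, beginning with the $11$-dimensional manifold $S^*T^6$. A loop of diffeomorphisms supported in a ball lifts to a contact loop of norm zero. We prove that a contraction of this lift through contactomorphisms turns the homotopy sphere associated with the loop into a Lagrangian submanifold of the cotangent bundle of the standard sphere. Theorems of Ekholm--Smith and Abouzaid then show that the lift is not contractible for suitable exotic spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

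Shelukhin \cite{she} introduced a contact analogue of Hofer's norm. Let $Y$ be a closed manifold with a contact form $\alpha$. A contact isotopy is generated by a Hamiltonian $h_t\colon Y\to\R$, and its length is $\int_0^1\max_Y|h_t|\,dt$. Minimizing over isotopies with given endpoints defines a function on the identity component $\Cont_0(Y)$ of the contactomorphism group. Minimizing within a homotopy class defines a function $|\cdot|_\alpha$ on the universal cover $\tCont(Y)$. The main theorem of \cite{she} says that the first function vanishes only at the identity. The second is known only to be a pseudo-norm. It appears, together with related pseudo-metrics, in work on orderability \cite{all-arl, nak}.

By Shelukhin's theorem, an element of $\tCont(Y)$ of norm zero is a loop. The nondegeneracy problem therefore takes the following form, which is the contact counterpart of a question of Polterovich on Hamiltonian loops \cite[Chapter~7]{pol}.

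\begin{question}
\label{q:intro}
Is $|\cdot|_\alpha$ a norm on $\tCont(Y)$ for every closed contact manifold $Y$? Equivalently, must a homotopy class of contact loops be trivial if it contains loops of arbitrarily small length?
\end{question}

To our knowledge, no closed counterexample has appeared in the literature. We show that the answer is negative for one of the most familiar contact manifolds, the cosphere bundle of a torus.

\begin{theorem}[Example \ref{ex:tori}]
\label{thm:intro1}
The pseudo-norm $|\cdot|_\alpha$ on $\tCont(S^*T^6)$ is degenerate for every contact form $\alpha$ defining the standard contact structure. The same holds for $S^*T^n$ whenever $n\geq 7$ and $n\equiv 0, 7\pmod 8$.
\end{theorem}

This follows from a lower bound on the group $\Null(Y)\subset\pi_1(\Cont_0(Y))$ of classes of norm zero. Let $\Theta_N$ be the group of oriented homotopy $N$-spheres, and let $bP_{N+1}$ be the subgroup of those which bound parallelizable manifolds. Call a closed connected $n$-manifold $Q$ \emph{admissible} if it carries a nowhere vanishing closed $1$-form and $\R^2\times Q$ embeds in $\R^{n+2}$. Examples are $T^n$ and $S^{n-1}\times S^1$.

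\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro2}
Let $Q$ be an admissible manifold of dimension $n\geq 6$, with $n\not\equiv 1\pmod 4$. Then $\Null(S^*Q)$ has a subgroup which surjects onto $\Theta_{n+2}/bP_{n+3}$.
\end{theorem}

The loops are easy to describe. Take a loop $g_t$ of diffeomorphisms of $Q$ supported in a ball, and lift it to $S^*Q$. The length of the lift depends only on the size of the generating vector field, not on its derivatives. It therefore tends to zero as the ball shrinks.

The work lies in showing that the lift is not contractible. Contactomorphisms of $S^*Q$ act on the complement of the zero section of $T^*Q$. They do not act on the zero section, but they do act on the graph of a nowhere vanishing closed $1$-form, which is a parallel copy of it. In this way a contraction of the lift gives a two-parameter family of exact Lagrangian embeddings $Q\to T^*Q$. From this family we build a Lagrangian submanifold of $T^*S^{n+2}$ diffeomorphic to the homotopy sphere determined by $g_t$.

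The closest earlier work is that of Dimitroglou Rizell and Evans \cite{dr-ev}. They detected families of compactly supported symplectomorphisms of $T^*S^n$ by suspending families of parametrized Lagrangian spheres and applying Abouzaid's results on exotic Lagrangians. We use their strategy in \S\ref{subsec:susp}. The other sources of the argument are listed in \S\ref{subsec:mot}.

The paper is organized as follows. In \S\ref{sec:prel}, we set up notation and state the results on homotopy spheres that we quote. In \S\ref{sec:short}, we construct the loops and show that they have norm zero. In \S\ref{sec:lag}, we pass from a contraction of such a loop to a Lagrangian homotopy sphere. In \S\ref{sec:deg}, we prove the main theorem, extend it to finite quotients, and give examples, one of which is contractible as a loop of homeomorphisms.

\section{Preliminaries}
\label{sec:prel}

Contact structures are cooriented throughout, and contactomorphisms preserve the coorientation. All paths and homotopies of diffeomorphisms are smooth. We parametrize a based loop $g_t$ by $t\in\R$, with $g_t=\id$ for $t\notin(0,1)$. Any loop, and any homotopy of loops, can be reparametrized in this way.

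\subsection{The Shelukhin--Hofer pseudo-norm}
\label{subsec:norm}

Let $(Y,\ker\alpha)$ be a closed connected contact manifold. A contact isotopy $\{\phi_t\}_{t\in[0,1]}$ with $\phi_0=\id$ is generated by a vector field $Z_t$. Its Hamiltonian is $h_t=\alpha(Z_t)$, and its length is
\begin{equation}
\ell_\alpha(\{\phi_t\})=\int_0^1\max_Y|h_t|\,dt.
\end{equation}
For $\widetilde\phi\in\tCont(Y)$, let $|\widetilde\phi|_\alpha$ be the infimum of the lengths of the isotopies representing $\widetilde\phi$.

\begin{definition}
Set
\begin{equation}
\Null(Y)=\{\gamma\in\pi_1(\Cont_0(Y))\mid |\gamma|_\alpha=0\}.
\end{equation}
\end{definition}

Lengths add under concatenation of loops and are unchanged under reversal, so $\Null(Y)$ is a subgroup. Replacing $\alpha$ by $e^u\alpha$ multiplies Hamiltonians by $e^u$, so $\Null(Y)$ does not depend on $\alpha$. If $\Null(Y)\neq 0$, then $|\cdot|_\alpha$ is degenerate.

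\subsection{Cosphere bundles}
\label{subsec:cosphere}

Let $Q$ be a closed connected manifold. We write $\pi\colon T^*Q\to Q$ for the projection, $o\colon Q\to T^*Q$ for the zero section, and $\lambda$ for the tautological $1$-form. A $1$-form $\sigma$ on $Q$ is also regarded as a map $\sigma\colon Q\to T^*Q$, so that $\sigma^*\lambda=\sigma$. Let $m_c$ denote fiberwise multiplication by $c\in\R$, and let $\tau_\sigma$ denote fiberwise translation by $\sigma$. Then
\begin{equation}
\label{eq:lambda}
m_c^*\lambda=c\lambda,\qquad \tau_\sigma^*\lambda=\lambda+\pi^*\sigma.
\end{equation}
An embedding $f\colon Q\to T^*Q$ is \emph{exact Lagrangian} if $f^*\lambda$ is exact.

The cosphere bundle $S^*Q$ is the space of rays in $T^*Q\setminus o(Q)$. We fix a Riemannian metric, identify $S^*Q$ with the set of unit covectors, and use the contact form $\alpha=\lambda|_{S^*Q}$. If $\phi$ is a contactomorphism with $\phi^*\alpha=e^u\alpha$, then
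\begin{equation}
\label{eq:homog}
\Phi(ry)=re^{-u(y)}\phi(y)\qquad (r>0,\ y\in S^*Q)
\end{equation}
defines a diffeomorphism of $T^*Q\setminus o(Q)$. It is the unique lift of $\phi$ which commutes with positive dilations and preserves $\lambda$. We call it the \emph{homogeneous lift}.

A diffeomorphism $g$ of $Q$ acts on covectors by $T^*g(q,p)=(g(q),p\circ(d_qg)^{-1})$. This map preserves $\lambda$ and commutes with dilations. Hence, away from the zero section, it is the homogeneous lift of a contactomorphism $S^*g$. For a $1$-form $\sigma$, we have
\begin{equation}
\label{eq:graph}
T^*g\circ\sigma=(g_*\sigma)\circ g,\qquad\text{where } g_*\sigma=(g^{-1})^*\sigma.
\end{equation}

\subsection{Homotopy spheres}
\label{subsec:spheres}

Let $\Diff_\partial(D^n)$ be the group of diffeomorphisms of $\R^n$ supported in the closed unit disc $D^n$. A loop $g_t$ in this group defines a compactly supported diffeomorphism
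\begin{equation}
\label{eq:G}
G(t,x)=(t,g_t(x))
\end{equation}
of $\R^{n+1}$, and hence a diffeomorphism of $S^{n+1}$. Gluing two discs along it produces a homotopy sphere $\Sigma_g=D^{n+2}\cup_G D^{n+2}$. The assignment $[g_t]\mapsto[\Sigma_g]$ is the \emph{Gromoll homomorphism}
\begin{equation}
\Gamma\colon\pi_1(\Diff_\partial(D^n))\longrightarrow\Theta_{n+2}.
\end{equation}

\begin{proposition}[Cerf \cite{cerf}]
\label{prop:cerf}
For $n\geq 5$, the homomorphism $\Gamma$ is surjective.
\end{proposition}

Indeed, by Smale's theorem every element of $\Theta_{n+2}$ is obtained from a diffeomorphism of $[0,1]\times D^n$ fixed near the boundary. By Cerf's pseudoisotopy theorem, this diffeomorphism can be isotoped to preserve the first coordinate.

The following two theorems are the only results from the theory of holomorphic curves that we need.

\begin{theorem}[Ekholm and Smith \cite{ek-sm}]
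\label{thm:ES}
Let $K$ be a closed orientable manifold of dimension $2k$, with $k>2$ and $\chi(K)\neq-2$. Suppose that $K$ has an exact Lagrangian immersion into $\C^{2k}$ with one transverse double point and no other self-intersections. Then $K$ is diffeomorphic to $S^{2k}$.
\end{theorem}

\begin{theorem}[Abouzaid \cite{abo}]
\label{thm:Ab}
A homotopy sphere of dimension $4k+1$ which embeds as a Lagrangian submanifold of $T^*S^{4k+1}$ bounds a compact parallelizable manifold.
\end{theorem}

\subsection{Motivation and background}
\label{subsec:mot}

Several steps of our argument have precedents.
\begin{itemize}
\item[$(1)$]
On a Liouville manifold, every compactly supported Hamiltonian loop has Hofer norm zero, because it can be shrunk by the Liouville flow \cite[Chapter~7]{pol}. Proposition \ref{prop:short} is a shrinking argument of the same kind. Such an argument gives no information on whether the loop is contractible.
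\item[$(2)$]
Giroux \cite{gir} and Eliashberg and Polterovich \cite{el-pol} studied the contact topology of $S^*T^2$ through Lagrangian tori in its symplectization. The graph of a nowhere vanishing closed $1$-form is the basic example of such a torus. In \S\ref{subsec:family}, we follow this graph in a two-parameter family and keep track of its parametrization.
\item[$(3)$]
Giroux and Massot \cite{gir-mas} compared $\Diff(Q)$ with the contactomorphism group of $S^*Q$ when $Q$ is a surface. We are also aware of work of Eliashberg and Kragh, which uses $h$-cobordism spaces to find nontrivial homotopy groups of the contactomorphism groups of high-dimensional standard spheres. We do not use these results.
\item[$(4)$]
The use of Lagrangian suspension to detect families of diffeomorphisms is due to Dimitroglou Rizell and Evans \cite{dr-ev}. Related cut-and-paste constructions of Lagrangian homotopy spheres appear in \cite{eks}.
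\end{itemize}

\section{From loops of diffeomorphisms to loops of norm zero}
\label{sec:short}

Let $Q$ be a closed connected $n$-manifold, and fix an embedding $j\colon\R^n\to Q$. We regard an element $g\in\Diff_\partial(D^n)$ as a diffeomorphism of $Q$ by extending $j\circ g\circ j^{-1}$ by the identity.

\begin{definition}
Define the homomorphism
\begin{equation}
\kappa_Q\colon\pi_1(\Diff_\partial(D^n))\longrightarrow\pi_1(\Cont_0(S^*Q)),\qquad [g_t]\longmapsto[S^*g_t].
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:short}
The image of $\kappa_Q$ is contained in $\Null(S^*Q)$.
\end{proposition}

\begin{proof}
Let $X_t$ be the vector field generating $g_t$. The vector field generating $S^*g_t$ projects to $X_t$. Hence its Hamiltonian at a unit covector $(q,p)$ is $p(X_t(q))$, and
\begin{equation}
\label{eq:length}
\ell_\alpha(\{S^*g_t\})=\int_0^1\max_Q\|X_t\|\,dt.
\end{equation}

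For $0<\eps\leq 1$, put $g_t^\eps(x)=\eps\,g_t(x/\eps)$. These are loops in $\Diff_\partial(D^n)$ which depend smoothly on $\eps$, so they all represent the class $[g_t]$. The vector field generating $g_t^\eps$ is $\eps X_t(x/\eps)$. On the compact set $j(D^n)$, the Riemannian norm is at most a constant times the Euclidean norm. By \eqref{eq:length}, we obtain $\ell_\alpha(\{S^*g_t^\eps\})\leq C\eps$, with $C$ independent of $\eps$. Letting $\eps\to0$ gives the result.
\end{proof}

\begin{remark}
The Hamiltonians of $S^*g_t^\eps$ tend to zero uniformly on $[0,1]\times S^*Q$. Our results therefore also hold if the length is defined using $\max_{t,y}|h_t(y)|$, or using the oscillation of $h_t$.
\end{remark}

\section{From contractions to Lagrangian spheres}
\label{sec:lag}

\subsection{Admissible manifolds}
\label{subsec:adm}

\begin{definition}
\label{def:adm}
A closed connected $n$-manifold $Q$ is called \emph{admissible} if
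\begin{itemize}
\item[$(a)$] there is a nowhere vanishing closed $1$-form $\beta$ on $Q$, and
\item[$(b)$] $\R^2\times Q$ is diffeomorphic to an open subset of $\R^{n+2}$.
\end{itemize}
\end{definition}

\begin{example}
\label{ex:adm}
Let $P\subset\R^n$ be a closed connected hypersurface. Then $\R\times P$ embeds in $\R^n$ as a tubular neighborhood, and $\R\times S^1$ embeds in $\R^2$. Hence $P\times S^1$ is admissible, with $\beta$ the angular form. Placing $P$ in an open half-space and rotating it about the boundary realizes $P\times S^1$ as a hypersurface in $\R^{n+1}$. By induction, every torus $T^n$ is admissible.
\end{example}

The goal of this section is the following.

\begin{theorem}
\label{thm:lag}
Let $Q$ be an admissible $n$-manifold, and let $g_t$ be a loop in $\Diff_\partial(D^n)$ with $\kappa_Q([g_t])=0$. Then there exists a closed embedded Lagrangian submanifold $L\subset T^*S^{n+2}$ such that
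\begin{itemize}
\item[$(1)$] $L$ is diffeomorphic to $\Sigma_g$, and
\item[$(2)$] $L$ coincides with the zero section over the complement of a compact subset of an open hemisphere.
\end{itemize}
\end{theorem}

Condition $(a)$ is used in \S\ref{subsec:family}, and condition $(b)$ in \S\ref{subsec:cap}.

\subsection{A family of exact Lagrangian embeddings}
\label{subsec:family}

We write $z=(t,s)$ for a point of $\R^2$.

\begin{lemma}
\label{lem:family}
Let $\beta$ be a nowhere vanishing closed $1$-form on $Q$. Let $g_t$ be a loop in $\Diff(Q)$ such that $S^*g_t$ is contractible in $\Cont_0(S^*Q)$. Then, after reparametrizing $g_t$, there is a smooth family of exact Lagrangian embeddings $f_z\colon Q\to T^*Q$, $z\in\R^2$, such that
\begin{equation}
\label{eq:bdry}
f_{t,s}=
\begin{cases}
o & \text{if $t\notin(0,1)$ or $s\leq0$},\\
o\circ g_t & \text{if $s\geq1$}.
\end{cases}
\end{equation}
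\end{lemma}

\begin{proof}
Reparametrize the contraction as a smooth family $\phi_z\in\Cont_0(S^*Q)$, $z\in\R^2$, with $\phi_{t,s}=\id$ if $t\notin(0,1)$ or $s\leq0$, and $\phi_{t,s}=S^*g_t$ if $s\geq1/2$. Let $\Phi_z$ be the homogeneous lift \eqref{eq:homog} of $\phi_z$. The graph of $\beta$ misses the zero section, so we can define the embeddings
\begin{equation}
f_z'=\tau_{-\beta}\circ\Phi_z\circ\beta\colon Q\longrightarrow T^*Q.
\end{equation}
By \eqref{eq:lambda} and $\Phi_z^*\lambda=\lambda$, we have
\begin{equation}
\label{eq:exact}
(f_z')^*\lambda=\beta-(\pi\circ f_z')^*\beta.
\end{equation}
The map $\pi\circ f_z'\colon Q\to Q$ depends smoothly on $z$ and is the identity for $s\leq 0$. Thus it is always homotopic to the identity. Since $\beta$ is closed, the form \eqref{eq:exact} is exact.

If $t\notin(0,1)$ or $s\leq0$, then $f_z'=o$. If $s\geq1/2$, then \eqref{eq:graph} gives
\begin{equation}
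f_z'=\sigma_t\circ g_t,\qquad\text{where }\sigma_t=(g_t)_*\beta-\beta.
\end{equation}
Choose a smooth function $c\colon\R\to[0,1]$ with $c(s)=1$ for $s\leq1/2$ and $c(s)=0$ for $s\geq1$. Set
\begin{equation}
f_z=m_{c(s)}\circ f_z'.
\end{equation}
For $s\leq1/2$, this is the embedding $f_z'$. For $s\geq1/2$, it is $(c(s)\sigma_t)\circ g_t$, a parametrized graph, and so again an embedding. The form $f_z^*\lambda=c(s)\,(f_z')^*\lambda$ is exact, and \eqref{eq:bdry} holds by construction.
\end{proof}

\subsection{Lagrangian suspension}
\label{subsec:susp}

Put $U=\R^2\times Q$ and $C=[0,1]^2\times Q$. Define a diffeomorphism $\Psi$ of $U\setminus C$ by
\begin{equation}
\Psi(t,s,q)=
\begin{cases}
(t,s,g_t(q)) & \text{if $s>1$},\\
(t,s,q) & \text{otherwise}.
\end{cases}
\end{equation}
It is smooth because $g_t=\id$ for $t\notin(0,1)$. We keep the notation $o$ for the zero section of any cotangent bundle.

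\begin{lemma}
\label{lem:susp}
Let $f_z$ be a family as in Lemma \ref{lem:family}. Then there is a proper Lagrangian embedding $F\colon U\to T^*U$ such that
\begin{itemize}
\item[$(1)$] $F(z,q)$ lies over $\{z\}\times Q$ for all $(z,q)\in U$, and
\item[$(2)$] $F=o\circ\Psi$ on $U\setminus C$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard the family as a single map $f\colon U\to T^*Q$. Fix $q_0\in Q$, and let $S(z,\cdot)$ be the primitive of $f_z^*\lambda$ which vanishes at $q_0$. Since $Q$ is connected, this defines a smooth function $S$ on $U$. The $1$-form $dS-f^*\lambda$ vanishes on vectors tangent to $Q$. Hence
\begin{equation}
dS-f^*\lambda=\eta_1\,dt+\eta_2\,ds
\end{equation}
for some smooth map $\eta=(\eta_1,\eta_2)\colon U\to\R^2$. Define
\begin{equation}
F(z,q)=\bigl((z,\eta(z,q)),\,f_z(q)\bigr)\in T^*\R^2\times T^*Q=T^*U.
\end{equation}
The pullback by $F$ of the tautological form of $T^*U$ is $\eta_1\,dt+\eta_2\,ds+f^*\lambda=dS$. The map $F$ preserves the coordinate $z$, each $f_z$ is an embedding, and $Q$ is compact. Therefore $F$ is a proper Lagrangian embedding satisfying $(1)$.

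By \eqref{eq:bdry}, the map $f$ sends the open set $U\setminus C$ into the zero section. So $f^*\lambda=0$ on this set. It follows that $S$ and $\eta$ vanish there, and $(2)$ follows from \eqref{eq:bdry}.
\end{proof}

\subsection{Closing up the suspension}
\label{subsec:cap}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Let $F$ be given by Lemmas \ref{lem:family} and \ref{lem:susp}. The reparametrization in Lemma \ref{lem:family} does not change the class of $g_t$, and so does not change $\Sigma_g$. By Definition \ref{def:adm} $(b)$, we may identify $U$ with an open subset of an open hemisphere of $S^{n+2}$. Then $T^*U$ is an open subset of $T^*S^{n+2}$. Set
\begin{equation}
L=F(U)\cup o(S^{n+2}\setminus C).
\end{equation}
By Lemma \ref{lem:susp}, the part of $F(U)$ lying over $U\setminus C$ is exactly the zero section. Hence $L$ is equal to $F(U)$ over $U$, and to the zero section over $S^{n+2}\setminus C$. These two open sets cover $S^{n+2}$, so $L$ is an embedded Lagrangian submanifold without boundary. It is compact, being the union of $F([-1,2]^2\times Q)$ and a closed subset of the zero section. It satisfies $(2)$.

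It remains to identify $L$. Using the chart $j$, regard $\R^2\times\R^n$ as an open subset of $U$. Let $G$ be the diffeomorphism \eqref{eq:G}, and let
\[
A=\{(t,2,x)\mid (t,x)\in\supp G\}.
\]
Choose a compact convex body $B\subset\R^2\times\R^n$ with smooth boundary, contained in $\{s\geq2\}$, such that $\partial B$ contains an open $(n+1)$-ball of the hyperplane $\{s=2\}$ containing $A$. Define $H\colon S^{n+2}\setminus\Int B\to L$ by
\begin{equation}
H=
\begin{cases}
F & \text{on }\{(t,s,q)\in U\mid s\leq2\},\\
o & \text{elsewhere}.
\end{cases}
\end{equation}
We check that $H$ is smooth.
\begin{itemize}
\item On $\{s\leq 2\}$, we have $F=o$ outside the compact set $[0,1]\times[0,2]\times Q$. So the two formulas agree near the frontier of $U$ in $S^{n+2}$.
\item Near a point of $\{s=2\}\setminus A$, we have $\Psi=\id$. So the two formulas again agree.
\item Near a point of $A$, the domain of $H$ is contained in $\{s\leq2\}$. So only the first formula is used.
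\end{itemize}
By Lemma \ref{lem:susp} $(1)$, the map $F$ sends $\{s\leq2\}$ onto the part of $L$ lying over $\{s\leq2\}$. The rest of $L$ lies in the zero section. Therefore $H$ is a diffeomorphism onto $L\setminus o(\Int B)$.

On $\partial B$, we have $H=o\circ\overline G$, where $\overline G$ is given by $G$ on the flat ball containing $A$ and is the identity elsewhere. Consequently,
\begin{equation}
L\cong(S^{n+2}\setminus\Int B)\cup_{\overline G}B.
\end{equation}
By the disc theorem, some diffeomorphism of $S^{n+2}$ carries $B$ to a closed hemisphere. So $L$ is obtained by gluing two discs along the diffeomorphism $G$, inserted in a ball of $S^{n+1}$. Any two embeddings of a ball in $S^{n+1}$ are isotopic up to a reflection. Hence $L$ is diffeomorphic to $\Sigma_g$, possibly with the opposite orientation.
\end{proof}

\section{Degeneracy of the pseudo-norm}
\label{sec:deg}

\subsection{The main theorem}
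\label{subsec:main}

\begin{theorem}
\label{thm:main}
Let $Q$ be an admissible manifold of dimension $n\geq6$, with $n\not\equiv1\pmod4$. If $\kappa_Q(\gamma)=0$, then $\Gamma(\gamma)\in bP_{n+3}$. Consequently, the image of $\kappa_Q$ is a subgroup of $\Null(S^*Q)$ which surjects onto $\Theta_{n+2}/bP_{n+3}$.
\end{theorem}

To apply Theorem \ref{thm:ES}, we first move the Lagrangian of Theorem \ref{thm:lag} into Euclidean space. Recall the Whitney immersion
\begin{equation}
w\colon S^N\longrightarrow\C^N,\qquad w(x,x_0)=(1+ix_0)x,
\end{equation}
where $(x,x_0)\in S^N\subset\R^N\times\R$. It is Lagrangian. Its only self-intersection is a transverse double point, whose preimages are the poles $(0,\pm1)$.

\begin{lemma}
\label{lem:whitney}
Let $L\subset T^*S^N$ be a closed embedded Lagrangian submanifold. Suppose that $L$ coincides with the zero section over the complement of a compact subset $C$ of an open hemisphere. Then $L$ has a Lagrangian immersion into $\C^N$ with one transverse double point and no other self-intersections.
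\end{lemma}

\begin{proof}
After a rotation, we may assume that $C$ contains neither pole. By Weinstein's neighborhood theorem for immersions, $w$ extends to a symplectic immersion $W$ of a neighborhood of the zero section of $T^*S^N$ into $\C^N$. Let $D_r$ denote the set of covectors of norm at most $r$.

We claim that, for small $r$, the following holds: if $a,b\in D_r$, $\pi(a)\in C$ and $W(a)=W(b)$, then $a=b$. Otherwise, there are sequences $a_k\neq b_k$ with $W(a_k)=W(b_k)$ which converge to $o(x)$ and $o(y)$, where $x\in C$ and $y\in S^N$. Then $w(x)=w(y)$. Since $x$ is not a pole, $x=y$. This contradicts the injectivity of $W$ near $o(x)$.

Fix such an $r$, and choose $\delta>0$ with $m_\delta(L)\subset D_r$. The submanifold $m_\delta(L)$ is Lagrangian and diffeomorphic to $L$. By the claim, $W|_{m_\delta(L)}$ has no self-intersection involving a point over $C$. Over $S^N\setminus C$, it agrees with $w$. Hence its only self-intersection is the double point of $w$.
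\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma=[g_t]$ satisfy $\kappa_Q(\gamma)=0$, and let $L\cong\Sigma_g$ be the Lagrangian given by Theorem \ref{thm:lag}.

If $n\equiv3\pmod4$, then $\dim L\equiv1\pmod4$. By Theorem \ref{thm:Ab}, we have $\Gamma(\gamma)\in bP_{n+3}$.

Suppose that $n$ is even. By Lemma \ref{lem:whitney}, $\Sigma_g$ has a Lagrangian immersion into $\C^{n+2}$ whose only self-intersection is one transverse double point. The immersion is exact because $H^1(\Sigma_g;\R)=0$. Since $\chi(\Sigma_g)=2$ and $n+2\geq8$, Theorem \ref{thm:ES} shows that $\Sigma_g$ is diffeomorphic to $S^{n+2}$. Thus $\Gamma(\gamma)=0$.

In both cases, the composite
\[
\pi_1(\Diff_\partial(D^n))\stackrel{\Gamma}{\longrightarrow}\Theta_{n+2}\longrightarrow\Theta_{n+2}/bP_{n+3}
\]
factors through the image of $\kappa_Q$. This composite is surjective by Proposition \ref{prop:cerf}. The image of $\kappa_Q$ lies in $\Null(S^*Q)$ by Proposition \ref{prop:short}.
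\end{proof}

\begin{example}
\label{ex:tori}
Take $Q=T^n$, or any other manifold from Example \ref{ex:adm}. The computations of Kervaire and Milnor \cite{ker-mil} give the following orders.
\[
\begin{array}{c|cccccccc}
n&6&7&8&11&12&14&15&16\\
\hline
\dim S^*Q&11&13&15&21&23&27&29&31\\
\#(\Theta_{n+2}/bP_{n+3})&2&4&6&3&2&2&8&16
\end{array}
\]
Moreover, for every $N\geq9$ with $N\equiv1,2\pmod8$, there is a homotopy $N$-sphere which bounds no spin manifold (see \cite{hit}). Such a sphere does not lie in $bP_{N+1}$. Hence $\Null(S^*Q)\neq0$ for all $n$ in the table, and for all $n\geq7$ with $n\equiv0,7\pmod8$. This proves Theorem \ref{thm:intro1}.
\end{example}

\subsection{Finite quotients}
\label{subsec:quot}

It is enough for a finite cover of $Q$ to be admissible, provided that the degree of the cover does not annihilate the obstruction group.

\begin{proposition}
\label{prop:cover}
Let $Q$ be a closed connected orientable manifold of dimension $n\geq6$, with $n\not\equiv1\pmod4$. Suppose that $Q$ has an admissible covering space $\widetilde Q$ of finite degree $d$. If multiplication by $d$ is not zero on $\Theta_{n+2}/bP_{n+3}$, then $\Null(S^*Q)\neq0$.
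\end{proposition}

\begin{proof}
By Proposition \ref{prop:cerf}, there is a class $\gamma=[g_t]$ with $d\,\Gamma(\gamma)\notin bP_{n+3}$. By Proposition \ref{prop:short}, it suffices to show that $\kappa_Q(\gamma)\neq0$.

Suppose that $\kappa_Q(\gamma)=0$. The contraction of $S^*g_t$ lifts along the contact covering $S^*\widetilde Q\to S^*Q$. It gives a contraction of $S^*\widetilde g_t$, where $\widetilde g_t$ is the lift of $g_t$ starting at the identity. The loop $\widetilde g_t$ is the product of $d$ copies of $g_t$, inserted by the lifts $j_1,\dots,j_d$ of the chart $j$. These lifts induce the same orientation of $\widetilde Q$, because $Q$ is orientable. Their restrictions to $D^n$ are therefore ambient isotopic, and the $d$ copies are homotopic loops in $\Diff(\widetilde Q)$. It follows that $\kappa_{\widetilde Q}(d\gamma)=0$, where $\kappa_{\widetilde Q}$ is defined using $j_1$. This contradicts Theorem \ref{thm:main}.
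\end{proof}

\begin{example}
Let $Q$ be a closed orientable flat $8$-manifold whose holonomy group has order $d$ not divisible by $6$. Then $Q$ is covered by $T^8$ with degree $d$, and $\Theta_{10}/bP_{11}\cong\Z/6$. Hence $\Null(S^*Q)\neq0$. This applies also when $b_1(Q)=0$, in which case $Q$ has no nowhere vanishing closed $1$-form.
\end{example}

\subsection{A topologically trivial example}
\label{subsec:top}

The next example shows that a nontrivial class of norm zero need not be detected by any invariant of the underlying loop of homeomorphisms.

\begin{example}
Let $Q=T^8$. Over the chart $j$, identify the cosphere bundle with $\R^8\times S^7$. Then
\begin{equation}
S^*g_t(x,v)=\Bigl(g_t(x),\,\frac{M_t(x)v}{|M_t(x)v|}\Bigr),
\end{equation}
where $M_t(x)$ is the inverse transpose of $d_xg_t$. Thus $S^*g_t$ is the product of the loop $g_t\times\id$ and a loop acting only on the fibers. The first loop is contractible through homeomorphisms supported in $D^8\times S^7$, by the Alexander trick. The second is contractible if the class $[M]\in\pi_9(GL_8(\R))\cong\pi_9(SO(8))$ vanishes.

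The map $[g_t]\mapsto[M]$ is a homomorphism, and $\pi_9(SO(8))$ is a finite $2$-group \cite{ker}. Choose $\gamma$ such that $\Gamma(\gamma)\in\Theta_{10}$ has order $3$. For large $k$, the class $2^k\gamma$ has $[M]=0$, while $\Gamma(2^k\gamma)$ still has order $3$. By Theorem \ref{thm:main}, $\kappa_Q(2^k\gamma)$ is a nontrivial element of $\Null(S^*T^8)$ which is trivial in the fundamental group of the homeomorphism group of $S^*T^8$.
\end{example}

\subsection{Concluding remarks}

Our obstruction takes values in a finite group, and it vanishes for contact manifolds of dimension less than $11$. It leaves the following cases of Question \ref{q:intro} undecided.

\begin{question}
Is $\Null(Y)=0$ for every closed contact $3$-manifold $Y$?
\end{question}

Proposition \ref{prop:short} holds for every closed manifold $Q$. The closed $1$-form is needed only to keep a copy of $Q$ inside the symplectization, and no such form exists when $Q$ is simply connected.

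\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold for $Q=S^n$?
\end{question}

\end{document}
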